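\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{definition}[prop]{Definition}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Cl}{\mathrm{Cl}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Benjamini--Schramm convergence over local fields]{A direct proof of Benjamini--Schramm convergence for higher rank lattices over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gelander and Levit proved that pairwise non-conjugate irreducible lattices in a happy higher rank semisimple Kazhdan group over local fields accumulate, as invariant random subgroups, only at central subgroups. We give a short proof in full generality. It uses neither the Stuck--Zimmer theorem, nor a factor theorem, nor the normal subgroup theorem, nor Pink's theorem, and it treats all local fields alike.
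\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We give a short proof of the main theorem of \cite{GL}, which concerns lattices in products of simple linear groups over local fields. For a lattice $\Gamma$ let $\mu_\Gamma$ denote the distribution of a Haar random conjugate of $\Gamma$. The remaining terminology is recalled in \S\ref{sec:groups}.

\begin{theorem}[Gelander--Levit]
\label{thm:main}
Consider a happy semisimple analytic group $G$ of rank at least two with property $(T)$, and irreducible lattices $\Gamma_1,\Gamma_2,\ldots$ in $G$, no two of which are conjugate. If some factor of $G$ has positive characteristic, require that no two are related by an automorphism of $G$. Then each weak-$*$ accumulation point of the sequence $\mu_{\Gamma_n}$ is the point mass $\delta_Z$ at a central subgroup $Z$.
\end{theorem}

For real Lie groups the theorem is due to Ab\'ert et al.\ \cite{7S}. Both \cite{7S} and \cite{GL} classify the possible limits and then eliminate the unwanted ones. The classification comes from the normal subgroup theorem of Margulis and the Stuck--Zimmer theorem \cite{SZ}, which rests on the intermediate factor theorem \cite{NZ,Le}. Over general local fields the elimination is also substantial. In \cite[\S6]{GL} it relies on the work of Pink \cite{Pi} and Barnea--Larsen \cite{BL}, and in \cite[\S7]{GL} on strongly regular isometries of buildings.

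Recently Gekhtman, Machado, Solan and Yifrach \cite{GMSY} obtained a quantitative version for simple real Lie groups. They replace the Stuck--Zimmer theorem by an effective Nevo--Zimmer structure theorem, proved in a companion paper. For results that use arithmetic information see \cite{Le2,FHR}.

Our proof needs none of these results, because it does not classify the limits. We show directly that a non-central limit forces a definite part of the volume of $\Gamma_n\backslash G$ to stay within bounded distance of one point. Beyond structure theory and basic ergodic theory we quote the Borel density theorem and classical local rigidity. Both are quoted in \cite{GL} as well, and both appear only in the last section.

\subsection{Lattices of growing covolume}

The following form of the theorem is proved first. It needs neither happiness nor local rigidity.

\begin{theorem}
\label{thm:covolume}
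Let $G$ be a semisimple analytic group of rank at least two with property $(T)$. If $\Gamma_n$ are irreducible lattices with $\vol(\Gamma_n\backslash G)\to\infty$, then each accumulation point of $\mu_{\Gamma_n}$ is the point mass at a central subgroup.
\end{theorem}

There are two steps. Suppose for simplicity that $G$ is simple, and let $P$ be a minimal parabolic subgroup. In \S\ref{sec:boundary} we show that a typical subgroup for a non-central limit is ergodic on $G/P$. In \S\ref{sec:concentration} we combine this with the amenability of $P$ to construct almost invariant vectors over $\Gamma_n\backslash G$, and property $(T)$ bounds the volume.

The scheme of opposing amenability to property $(T)$ is due to Margulis, and the rescaling in \S\ref{sec:boundary} comes from the proof of his factor theorem \cite[Chapter IV]{Ma}. The saving is that a rescaling limit is invariant under \emph{every} subgroup in the support of the limit measure, so that no factor has to be identified. The second step is modelled on the co-amenability arguments of \cite{SZ} and of Hartman--Tamuz \cite{HT}. We carry it out on the quotients $\Gamma_n\backslash G$ themselves, and so we never need to know whether the limit is discrete. Other ways of controlling covolume by property $(T)$ appear in \cite{7S}, \cite[Appendix A]{CLB} and \cite{GMSY}.

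\subsection{Limits of discrete subgroups}

To pass from growing covolume to non-conjugacy we use the following elementary fact.

\begin{theorem}
\label{thm:discrete}
Let $\Gamma_n$ be discrete subgroups of a semisimple analytic group. Assume that they converge in the Chabauty topology to a subgroup $H$ which is Zariski dense in every factor. Then some open identity neighborhood meets $H$ and all of the $\Gamma_n$ trivially.
\end{theorem}

For real groups this is a familiar consequence of the Zassenhaus lemma \cite[Chapter VIII]{Ra}, and for a lattice $H$ it is proved in \cite[\S7]{GL}. Our proof uses only the commutator estimate behind the Zassenhaus lemma, which holds in every characteristic. A related commutator argument for real groups appears in \cite{MY}. For discreteness of limits of random subgroups see \cite{GLM}.

\section{Semisimple analytic groups}
\label{sec:groups}

We fix notation and list the standard facts that will be used.

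\subsection{The subgroup $G^+$}
\label{sub:plus}

For $1\le i\le r$ let $k_i$ be a local field and $\GG_i$ a connected, $k_i$-isotropic, almost $k_i$-simple linear algebraic group. A \emph{semisimple analytic group} is an almost direct product
$$ G=\widehat G/Z_0, \qquad \widehat G=\GG_1(k_1)\times\cdots\times\GG_r(k_r), $$
where $Z_0$ is finite and central. Its rank is the sum of the $k_i$-ranks of the $\GG_i$. It is \emph{happy} if the universal covering of each $\GG_i$ is a separable isogeny. The group $G$ is unimodular with finite center, and we fix a Haar measure $\vol$. All automorphisms are topological.

Let $G_i^+\le G$ be generated by the rational points of the unipotent radicals of the parabolic $k_i$-subgroups of $\GG_i$, and put $G^+=G_1^+\cdots G_r^+$. These are closed non-abelian normal subgroups, $G/G^+$ is compact of finite exponent, and by the simplicity theorem of Tits
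\begin{equation}
\label{eq:tits}
\text{a subgroup normalized by $G^+$ is central or contains some $G_i^+$.}
\end{equation}
See \cite[I.1.5, I.2.3]{Ma}. If $G$ has property $(T)$ then so does each $G_i^+$, and lattices in $G$ are finitely generated \cite[\S1.3, \S1.7]{BHV}.

\subsection{Parabolic subgroups}
\label{sub:parabolic}

Choose in each $\GG_i$ a minimal parabolic $k_i$-subgroup and a maximal split torus inside it. Let $P\le G$ be the image of the product of the groups of rational points of these parabolics. It has a cocompact solvable normal subgroup, so it is amenable.

The factors have $\rank(G)$ simple roots altogether. A simple root $\beta$, say of $\GG_j$, determines a maximal parabolic subgroup $L_\beta U_\beta\ge P$ of $G$. Its Levi factor $L_\beta$ contains the root groups of $\pm\alpha$ for all simple roots $\alpha\ne\beta$, and its unipotent radical $U_\beta$ lies in $P$. Let $V_\beta$ be the opposite unipotent radical. We use three facts from the structure theory \cite[I.1, I.2]{Ma}.

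\begin{itemize}
\item[(P1)] Multiplication maps $V_\beta\times L_\beta\times U_\beta$ homeomorphically onto an open conull subset of $G$. The groups $U_\beta$ and $V_\beta$ generate $G_j^+$.
\item[(P2)] There is an element $s_\beta\in P\cap G_j^+$ centralizing $L_\beta$ such that $s_\beta^nvs_\beta^{-n}\to e$ and $s_\beta^{-n}us_\beta^{n}\to e$ for all $v\in V_\beta$ and $u\in U_\beta$.
\item[(P3)] If $\rank(G)\ge2$ then each $G_i^+$ is generated by the subgroups $G_i^+\cap L_\beta$, where $\beta$ runs over all simple roots of $G$.
\end{itemize}

For (P2), take an element of the split torus of $\GG_j$ on which $|\beta|>1$ and the other simple roots are trivial, and raise it to a power lying in $G_j^+$. For (P3), recall that $G_i^+$ is generated by the root groups of $\pm\alpha$ with $\alpha$ a simple root of $\GG_i$, and note that for each $\alpha$ there is some $\beta\neq\alpha$.

\subsection{Lattices}

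A lattice $\Gamma$ in $G$ is \emph{irreducible} if $G^+\le\overline{\Gamma G_i^+}$ for every $i$.\footnote{Equivalently, $\Gamma$ does not virtually split along a non-trivial partition of the factors \cite[II.6.7]{Ma}.} A subgroup of $G$ is \emph{Zariski dense in every factor} if its preimage in $\widehat G$ has Zariski dense projection to each $\GG_i$.

\begin{theorem}[Borel density {\cite[II.4.4]{Ma}}]
\label{thm:borel}
If $H\le G$ is closed and $H\backslash G$ carries a $G$-invariant probability measure, then $H$ is Zariski dense in every factor.
\end{theorem}

\begin{theorem}[Local rigidity {\cite[p.~241, Theorems A, C]{Ma}}]
\label{thm:rigid}
Let $G$ be happy with $\rank(G)\ge 2$ and let $\Gamma$ be an irreducible lattice in $G$. Every homomorphism $\Gamma\to G$ close enough to the inclusion, in the topology of pointwise convergence, is the restriction of an automorphism of $G$. In characteristic zero the automorphism is inner.
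\end{theorem}

Theorem \ref{thm:rigid} is the classical consequence of Margulis superrigidity, in the form in which \cite[\S7.5]{GL} also quotes it. It is the only place where we assume happiness.

\section{The Chabauty space and irreducible measures}
\label{sec:chabauty}

In this section we set up the spaces and measures used in the proof. All actions on spaces are on the right, and $H^g=g^{-1}Hg$.

\subsection{Closed subgroups and invariant functions}

Let $\Cl(G)$ be the compact metrizable space of closed subsets of $G$, the empty set included, with the Chabauty topology. Here $F_n\to F$ means that every point of $F$ is a limit of points $g_n\in F_n$, and that every compact set disjoint from $F$ is eventually disjoint from $F_n$. The closed subgroups form a compact subset $\Sub(G)$, on which $G$ acts by conjugation.

Let $\BB$ be the unit ball of the real space $L^\infty(G)$. It is compact and metrizable in the weak-$*$ topology. Write $\BB^H$ for the set of left $H$-invariant elements of $\BB$. For a closed normal subgroup $N$, left and right invariance coincide, since both say that the function descends to $G/N$.

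\begin{lemma}
\label{lem:closed}
If $H_n\to H$ in $\Sub(G)$ and $f_n\in\BB^{H_n}$ converge to $f$, then $f\in\BB^H$.
\end{lemma}

\begin{proof}
Given $h\in H$ choose $h_n\in H_n$ with $h_n\to h$. For $\phi\in L^1(G)$ we have $\int f_n(g)\bigl(\phi(h_ng)-\phi(g)\bigr)dg=0$. This identity passes to the limit, since translation is norm continuous on $L^1(G)$.
\end{proof}

\subsection{Irreducible measures}

\begin{definition}
A probability measure on a $G$-space is \emph{irreducible} if it is invariant and ergodic under each $G_i^+$. A measure on $\Sub(G)$ is \emph{central} if it is the point mass at a central subgroup.
\end{definition}

An irreducible measure need not be $G$-invariant, but its $G$-translates are irreducible. It is ergodic under each $s_\beta$ by Mautner's argument: an $L^2$-function fixed by $s_\beta$ is fixed by $U_\beta$ and $V_\beta$ because of (P2), and hence by $G_j^+$.

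Suppose that $G$ has property $(T)$. A Kazhdan pair for $G_i^+$ provides a compact set $K_i\subset G_i^+$ and a constant $c_i>0$ with the following property. For every irreducible measure $m$, every separable Hilbert space $\mathcal H$ and every $\xi\in L^2(m;\mathcal H)$,
\begin{equation}
\label{eq:poincare}
\int\|\xi\|^2dm-\Bigl\|\int\xi\,dm\Bigr\|^2\le c_i\max_{q\in K_i}\int\|\xi(xq)-\xi(x)\|^2\,dm(x).
\end{equation}
Indeed the $G_i^+$-invariant vectors are the constant maps, and the left side is the squared distance from $\xi$ to them.

\begin{lemma}[Glasner--Weiss \cite{GW}]
\label{lem:GW}
If $G$ has property $(T)$, then a weak-$*$ limit of irreducible measures on a compact metrizable $G$-space is irreducible.
\end{lemma}

\begin{proof}
The limit $m$ is $G^+$-invariant. Inequality \eqref{eq:poincare} passes to $m$ for continuous scalar functions $\xi$, and extends by density to all of $L^2(m)$. So every $G_i^+$-invariant function in $L^2(m)$ is constant.
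\end{proof}

\subsection{The measures attached to a lattice}
\label{sub:measures}

Let $\Gamma$ be an irreducible lattice. It is a lattice in the closed subgroup $M=\overline{\Gamma G^+}$ too. Let $m_\Gamma$ be the $M$-invariant probability measure on $\Gamma\backslash M\subset\Gamma\backslash G$, and let $\nu_\Gamma$ be its image in $\Sub(G)$ under the stabilizer map $x=\Gamma g\mapsto G_x=\Gamma^g$. Both measures are irreducible, because a $G_i^+$-invariant function on $\Gamma\backslash M$ lifts to a function on $M$ which is left invariant under the dense subgroup $\Gamma G_i^+$.

Averaging the translates of $m_\Gamma$ over the compact group $G/G^+$ gives the normalized Haar measure of $\Gamma\backslash G$. Consequently $\mu_\Gamma=\int_{G/G^+}\nu_\Gamma^{\,g}\,dg$, and by dominated convergence $\nu_{\Gamma_n}\to\delta_Z$ implies $\mu_{\Gamma_n}\to\delta_Z$ for central $Z$. To prove Theorems \ref{thm:main} and \ref{thm:covolume} it therefore suffices to show that \emph{every accumulation point of $\nu_{\Gamma_n}$ is central}.

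\section{On invariant functions on the boundary}
\label{sec:boundary}

We prove the statement that takes the place of the intermediate factor theorem. This is where higher rank enters. Property $(T)$ is not needed here.

\begin{prop}
\label{prop:boundary}
Assume that $\rank(G)\ge2$, and let $\nu$ be an irreducible measure on $\Sub(G)$ which is not central. Then there is an index $i$ such that, for $\nu$-almost every $H$, every right $P$-invariant $f\in\BB^H$ is $G_i^+$-invariant.
\end{prop}

\begin{proof}
The members of $\supp\nu$ generate a subgroup $N$ normalized by $G^+$. If $N$ were central then $G^+$ would act trivially on $\supp\nu$, and $\nu$ would be central by ergodicity. So \eqref{eq:tits} gives an index $i$ with $G_i^+\le N$.

By (P3) it suffices to fix a simple root $\beta$ and to prove right invariance under $G_i^+\cap L_\beta$. We drop the subscript $\beta$. Each translate $\nu^g$ is $s$-ergodic. By the theorems of Birkhoff and Fubini, $\nu$-almost every $H$ satisfies
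\begin{equation}
\label{eq:generic}
\text{$(H^{gs^n})_{n\ge1}$ equidistributes with respect to $\nu^g$ for almost every $g\in G$.}
\end{equation}
Fix such an $H$, and a Borel function $f:G\to[-1,1]$ representing a right $P$-invariant element of $\BB^H$.

\emph{Rescaling.} Define $\pi(vlu)=l$ on the conull set $VLU$, and put
$$ f_{g,n}(x)=f(gs^nx),\qquad F_g(x)=f(g\pi(x)). $$
Note that $f_{g,n}$ is left invariant under $H^{gs^n}$. Fix a probability measure $\rho$ on $G$ equivalent to Haar measure and let $d_n(g)=\|f_{g,n}-F_g\|_{L^1(\rho)}$. For $x=vlu$ we have $s^nx=(s^nvs^{-n})\,l\,(s^nu)$ with $s^nu\in P$. Hence
$$ \int|f_{g,n}(x)-F_g(x)|\,d\rho(g)=\int|f(g\,s^nvs^{-n}\,l)-f(gl)|\,d\rho(g)\xrightarrow{n\to\infty}0, $$
by (P2) and the continuity of right translation in $L^1_{\mathrm{loc}}(G)$. Integrating over $x$ gives $\int d_n\,d\rho\to0$. By Fatou's lemma
\begin{equation}
\label{eq:fatou}
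\liminf_{t\to\infty}\frac1t\sum_{n=1}^t d_n(g)=0\quad\text{for almost every $g\in G$.}
\end{equation}

\emph{Invariance of the limit.} Take $g$ as in both \eqref{eq:generic} and \eqref{eq:fatou}, and let $H'\in\supp\nu^g$. The sequence $H^{gs^n}$ visits any given neighborhood of $H'$ along a set of times of positive lower density. By \eqref{eq:fatou} the infimum of $d_n(g)$ over this set is zero. So along a suitable sequence of times $H^{gs^n}\to H'$ and $d_n(g)\to0$. Along this sequence $f_{g,n}\to F_g$ in $\BB$, and Lemma \ref{lem:closed} shows that $F_g$ is left $H'$-invariant.

As $H'$ was arbitrary, $F_g$ is left invariant under $N^g$, which contains the normal subgroup $G_i^+$. Thus $F_g$ is right $G_i^+$-invariant for almost every $g$.

Finally let $w\in G_i^+\cap L$. Since $L$ normalizes $U$ we have $\pi(xw)=\pi(x)w$. Therefore
$$ f(g\pi(x)w)=F_g(xw)=F_g(x)=f(g\pi(x)) $$
for almost every pair $(g,x)$. Fixing a typical $x$ shows that $f$ is right $w$-invariant.
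\end{proof}

\section{Concentration of volume}
\label{sec:concentration}

We now combine Proposition \ref{prop:boundary} with the amenability of $P$ and property $(T)$, and deduce Theorem \ref{thm:covolume}.

\begin{prop}
\label{prop:concentration}
Assume that $G$ has property $(T)$ and $\rank(G)\ge2$. Let $\Gamma_n$ be irreducible lattices such that $\nu_{\Gamma_n}$ converges to a measure $\nu$ which is not central. Then there are a compact set $C\subset G$ and points $x_n\in\supp m_{\Gamma_n}$ such that $m_{\Gamma_n}(x_nC)\ge\frac12$ for all large $n$.
\end{prop}

\begin{proof}
The measure $\nu$ is irreducible by Lemma \ref{lem:GW}. Let $i$ be given by Proposition \ref{prop:boundary}, and let $K=K_i$ and $c=c_i$ be as in \eqref{eq:poincare}. For a probability density $\psi\in C_c(G)$ and $H\in\Sub(G)$ define
$$ D_\psi(H)=\max_{q\in K,\;f\in\BB^H}\int_G\bigl(f(qg)-f(g)\bigr)\psi(g)\,dg\;\in[0,2]. $$
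The integral is jointly continuous in $(q,f)\in K\times\BB$. By compactness and Lemma \ref{lem:closed}, the maximum is attained and $D_\psi$ is upper semicontinuous.

\emph{Amenability.} By Reiter's condition there are compactly supported probability measures $\lambda_t$ on $P$, $t\in\mathbb N$, with $\|p\lambda_t-\lambda_t\|\to0$ for every $p\in P$. Fix a probability density $\phi\in C_c(G)$ and put $\psi_t=\phi*\lambda_t$.

We claim that $D_{\psi_t}(H)\to0$ for every $H$ as in Proposition \ref{prop:boundary}. Let $(q_t,f_t)$ attain the maximum and put $f_t'(g)=\int f_t(gp)\,d\lambda_t(p)$. Then $f'_t\in\BB^H$ and
$$ D_{\psi_t}(H)=\int_G\bigl(f'_t(q_tg)-f'_t(g)\bigr)\phi(g)\,dg . $$
Let $(q,f)$ be any accumulation point of $(q_t,f_t')$ in $K\times\BB^H$. The function $f$ is right $P$-invariant, because $\|f'_t(\,\cdot\,p)-f'_t\|_\infty\le\|p\lambda_t-\lambda_t\|$. So $f$ is $G_i^+$-invariant and the last integral vanishes at $(q,f)$. This proves the claim.

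By dominated convergence we may fix $\psi=\psi_t$ with $\int D_\psi\,d\nu<1/(2c)$. Upper semicontinuity gives
\begin{equation}
\label{eq:small}
\int D_\psi\,d\nu_{\Gamma_n}<\frac1{2c}\quad\text{for all large $n$.}
\end{equation}
Put $S=\supp\psi$ and $C=SS^{-1}$.

\emph{Property $(T)$.} Let $\Gamma=\Gamma_n$ satisfy \eqref{eq:small} and write $m=m_\Gamma$. For $x=\Gamma a$ consider the probability density $\psi_x(\Gamma b)=\sum_{\gamma\in\Gamma}\psi(a^{-1}\gamma b)$ on $\Gamma\backslash G$. It is supported in $xS$ and satisfies
$$ \int_{\Gamma\backslash G}F\,\psi_x\,d\vol=\int_GF(xg)\psi(g)\,dg $$
for bounded Borel functions $F$. The function $g\mapsto F(xg)$ is left $G_x$-invariant. Taking for $F$ the sign of $\psi_{xq}-\psi_x$ we get $\|\psi_{xq}-\psi_x\|_1\le D_\psi(G_x)$ for all $q\in K$. The unit vectors $\xi(x)=\sqrt{\psi_x}\in L^2(\Gamma\backslash G,\vol)$ therefore satisfy
$$ \|\xi(xq)-\xi(x)\|^2\le\|\psi_{xq}-\psi_x\|_1\le D_\psi(G_x)\qquad\text{for all $q\in K$}. $$
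Now \eqref{eq:poincare} and \eqref{eq:small} give $\|\int\xi\,dm\|^2>\frac12$. The inner product $\langle\xi(x),\xi(y)\rangle$ is at most $1$, and it vanishes unless $y\in xC$. Hence
$$ \frac12<\iint\langle\xi(x),\xi(y)\rangle\,dm(y)\,dm(x)\le\int m(xC)\,dm(x), $$
and some $x\in\supp m$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:covolume}]
If the theorem fails then, by \S\ref{sub:measures}, Proposition \ref{prop:concentration} applies to a subsequence. Choose a compact set $Q$ with $G=G^+Q$. Every $G$-translate of $m_{\Gamma_n}$ is a translate by an element of $Q$, so it gives mass at least $\frac12$ to $x_nCQ$. The same is true of their average, the normalized Haar measure. Thus $\vol(\Gamma_n\backslash G)\le2\vol(CQ)$ for infinitely many $n$, a contradiction.
\end{proof}

\section{On Chabauty limits of discrete subgroups}
\label{sec:discrete}

We prove Theorem \ref{thm:discrete} by showing that a very small shortest element of $\Gamma_n$ would commute with all of its conjugates in $G$.

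\begin{proof}[Proof of Theorem \ref{thm:discrete}]
Passing to preimages we may assume that $G=\widehat G$. Realize each $\GG_i$ as a matrix group, fix submultiplicative matrix norms and put $|g|=\max_i\|g_i-1\|$ for $g=(g_1,\ldots,g_r)$. The identity
$$ aba^{-1}b^{-1}-1=\bigl((a-1)(b-1)-(b-1)(a-1)\bigr)a^{-1}b^{-1} $$
shows that $|[a,b]|=O(|a||b|)$ for $a$ and $b$ near $e$.

It suffices to find an open identity neighborhood $W$ meeting every $\Gamma_n$ trivially, for then the open set $W\setminus\{e\}$ misses $H$ as well. Suppose there is none. After passing to a subsequence, we may choose $\gamma_n\in\Gamma_n\setminus\{e\}$ with $|\gamma_n|$ minimal and $|\gamma_n|\to0$.

Let $E_i$ be the finite dimensional $k_i$-space of functions on $G$ spanned by the products of a matrix entry of $g_i$ with a matrix entry of $g_i^{-1}$. By Zariski density, the evaluations at the points of some finite set $T\subset H$ span the dual of each $E_i$. Approximate the points of $T$ by points of $\Gamma_n$, obtaining sets $T_n\subset\Gamma_n$. Spanning is an open condition, so for large $n$ a function in $E_i$ that vanishes on $T_n$ is zero.

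The sets $T_n$ stay in a compact set. Hence for $h\in T_n$ the element $[\gamma_n,h\gamma_nh^{-1}]$ of $\Gamma_n$ has size $O(|\gamma_n|^2)$. By minimality it is trivial once $n$ is large. In other words the map
$$ g\mapsto\gamma_n\,(g\gamma_ng^{-1})-(g\gamma_ng^{-1})\,\gamma_n $$
vanishes on $T_n$. The matrix entries of its $i$-th component lie in $E_i$, so it vanishes on all of $G$. Thus the conjugates of $\gamma_n$ generate an abelian normal subgroup, and $\gamma_n$ is central by \eqref{eq:tits}. Since the center is finite, this contradicts $e\ne\gamma_n\to e$.
\end{proof}

\section{Accumulation points of non-conjugate lattices}
\label{sec:main}

We complete the proof of the main theorem. Concentration of volume produces a limit lattice, which we find in the space of cosets; for the use of this space compare \cite{BT}. The concluding step is the finiteness argument of Wang \cite{Wa}, with finite presentation replaced by Noetherianity as in \cite[\S7.4]{GL}.

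\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the conclusion fails. By \S\ref{sub:measures} we may pass to a subsequence to which Proposition \ref{prop:concentration} applies. Replace $\Gamma_n$ by its conjugate $G_{x_n}$. Then an $m_{\Gamma_n}$-random coset of $\Gamma_n$ meets the compact set $C$ with probability at least $\frac12$.

\emph{The limit is an irreducible lattice.} Regard $m_{\Gamma_n}$ as a measure on $\Cl(G)$, on which $G$ acts by right translation. Passing to a subsequence again, assume that $\Gamma_n\to H$ and $m_{\Gamma_n}\to m$. The measure $m$ is irreducible by Lemma \ref{lem:GW}. Meeting $C$ is a closed condition in $\Cl(G)$, so $m(\{\emptyset\})\le\frac12$. By ergodicity $m(\{\emptyset\})=0$.

Every $F\in\supp m$ is a limit of cosets $\Gamma_ng_n$. If $g\in F$ then the representatives can be chosen so that $g_n\to g$, and hence $F=Hg$. The continuous injection $H\backslash G\to\Cl(G)$ is a Borel isomorphism onto its image, so $m$ is an irreducible probability measure on $H\backslash G$. Its average over $G/G^+$ is $G$-invariant. By Theorems \ref{thm:borel} and \ref{thm:discrete} there is an open identity neighborhood $W$ with
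\begin{equation}
\label{eq:W}
H\cap W=\Gamma_n\cap W=\{e\}\quad\text{for all $n$.}
\end{equation}
In particular $H$ is a lattice. For each $i$, ergodicity provides a point $Hg$ whose $G_i^+$-orbit is dense in the support of $m$ in $H\backslash G$. This support is $G^+$-invariant, so $gG^+\subset\overline{HgG_i^+}$. By normality $G^+\le\overline{HG_i^+}$, and $H$ is irreducible.

\emph{The sequence contains copies of $H$.} By property $(T)$ the lattice $H$ has a finite generating tuple $\mathbf h\in H^d$. Choose tuples $\mathbf h_n\in\Gamma_n^d$ converging to $\mathbf h$. If a word $\omega$ satisfies $\omega(\mathbf h)=e$, then $\omega(\mathbf h_n)=e$ for all large $n$ by \eqref{eq:W}.

Finitely many of these relations imply all the others for tuples in $G^d$. Indeed each condition $\omega(\cdot)\in Z_0$ defines a closed subset of $\widehat G^d$ for the product of the Zariski topologies on the sets $\GG_i(k_i)^d$, and this topology is Noetherian. So for large $n$ the assignment $\mathbf h\mapsto\mathbf h_n$ defines a homomorphism $H\to\Gamma_n$. These homomorphisms converge to the inclusion. For large $n$, Theorem \ref{thm:rigid} gives automorphisms $\alpha_n$ of $G$, inner in characteristic zero, with $\alpha_n(H)\le\Gamma_n$.

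\emph{The index is one.} Every automorphism of $G$ preserves Haar measure. It does so on the identity component $G^\circ$, since it preserves the Killing form. It does so on $G/G^\circ$, since the compact open subgroups of that group have bounded volume by the Bruhat--Tits fixed point theorem.

Choose a compact set $A\subset G$ that injects into $H\backslash G$ and has $\vol(A)>\frac12\vol(H\backslash G)$. The compact set $AA^{-1}\setminus W$ misses $H$, so it misses $\Gamma_n$ for large $n$. By \eqref{eq:W} the set $A$ then injects into $\Gamma_n\backslash G$, and
$$ [\Gamma_n:\alpha_n(H)]=\frac{\vol(H\backslash G)}{\vol(\Gamma_n\backslash G)}\le\frac{\vol(H\backslash G)}{\vol(A)}<2 . $$
Thus $\Gamma_n=\alpha_n(H)$ for all large $n$, contrary to the non-conjugacy assumption.
\end{proof}

\end{document}
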